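\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Linear-Time Pseudo-Random Fingerprints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a method for computing similarity fingerprints in linear time. A fingerprint has $k=O(\epsilon^{-2}\log\frac1\delta)$ bits, and with probability $1-\delta$ the Hamming distance between two fingerprints gives the Jaccard similarity of their streams up to $\epsilon$. For $b$ items of a universe $[u]$, Bachrach and Porat compute a fingerprint of this length in time $O((b\log\frac1\delta+k)\log\frac1\epsilon)$. The later fast similarity sketch takes expected time $O(b+k\log k)$, using fully random hashes or tables of size $u^{\Omega(1)}$. For any $\delta\ge u^{-O(1)}$ our method takes \emph{worst-case} time $O(b+k)$. It makes one pass and uses $O(k)$ words, including all of its hash functions. For streams without repetitions, a variant with a different estimator has the same length and space and takes expected time $O(b+k)$ for \emph{every} $\epsilon$ and $\delta$.
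\end{abstract}

\section{Introduction}

Fingerprints let us compare massive data sets without storing them. The classical fingerprint for the Jaccard similarity $J=|A\cap B|/|A\cup B|$ records the minimal item under each of $k$ hashes~\cite{broder}. Accuracy $\epsilon$ and failure probability $\delta$ are achieved with $k=O(\epsilon^{-2}\log\frac1\delta)$, and one bit per hash is enough~\cite{bp,likonig}. Such fingerprints are \emph{aligned}: they are compared position by position, so they can serve as feature vectors or as points of a Hamming space. Computing one directly from $b$ items takes time $O(bk)$.

Bachrach and Porat~\cite{bp} reduced the time to $O(b\log\frac1\delta\log\frac1\epsilon+k\log\frac1\epsilon)$, and asked whether it can be reduced further. Later work follows two lines. The first gives up alignment and keeps the smallest values of one hash. Pairwise independence then suffices for constant $\delta$~\cite{thorup}, and repetition gives time $O(\log\frac1\delta)$ per item. Tabulation hashing makes this time constant for $\delta\ge u^{-O(1)}$, at the price of tables of size $u^{\Omega(1)}$~\cite{norep,tornado}. Known strongly concentrated hashes with short seeds take more than constant time~\cite{crsw,mrrr}. So do polynomials with the independence needed for min-wise hashing and its extensions, which was recently determined in~\cite{chlw}.

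The second line keeps alignment. One permutation hashing~\cite{oph} takes time $O(b+k)$, but leaves positions empty for small sets. Densification~\cite{shriv,mai,jia} fills them by copying, which cannot give a small $\delta$: two items share a position with probability $1/k$, and then one of them disappears. The strongest result we know of is the fast similarity sketch of Dahlgaard, Houen, Langhede and Thorup~\cite{fss}, in which items are thrown at the positions in rounds until all are filled. It takes expected time $O(b+k\log k)$, with fully random hashing or with tabulation. The logarithm is the cost of coupon collecting. Stopping when an $\epsilon$ fraction of the positions is still empty only lowers it to $\log\frac1\epsilon$, as in~\cite{bp}.

Our main contribution removes the coupon collecting term and the large tables together. For $\delta\ge u^{-O(1)}$ we compute an aligned $k$-bit fingerprint in worst-case time $O(b+k)$, using $O(k)$ words in total (Theorem~\ref{thm:main}). This is constant time for each item read and each bit written. As far as we know, this bound was not available for aligned fingerprints even with fully random hashes, and in that model we obtain it, in expectation, for all $\delta$. With explicit hashes and smaller $\delta$ we still improve on~\cite{bp} (Theorem~\ref{thm:median}). If the items are distinct, as they are in the running time analysis of~\cite{bp}, an unaligned variant takes expected time $O(b+k)$ for all $\epsilon$ and $\delta$ (Theorem~\ref{thm:all}). Our guarantee is additive, like that of~\cite{bp}. We do not claim the exact unbiasedness or the relative error bounds of~\cite{fss}, and our constants are very large.

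The method has two parts. First, items visit positions in rounds as in~\cite{fss}, but along \emph{tours} built by the recursion of the generators of Nisan~\cite{nisan} and of Impagliazzo, Nisan and Wigderson~\cite{inw}. A tour has the variance of independent visits, up to a constant. Yet a long segment of it can reach only few positions from a given start, so we can skip the whole segment when those positions are full. Working from both the full and the empty positions also appears in~\cite{jia}. Second, we split the tours into classes with independent seeds, following~\cite{dm}. We split using the inversive generator~\cite{eich}, and Montgomery's batch inversion~\cite{mont} makes this take constant time per item. Ties within a round are broken on a circle, as in consistent hashing~\cite{karger}, and computations that run too long are dropped, as in~\cite{bp}.

\subsection{Preliminaries}

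We write $[n]=\{0,\ldots,n-1\}$ and $x_+=\max(x,0)$, and $\log$ is to base $2$. We use a word RAM with multiplication, division and word length $w\ge\log(u+k)$, which can draw uniform $O(w)$-bit integers. As in~\cite{bp}, one prime is given. Ours depends only on $\epsilon$ and $\delta$. Streams are nonempty and do not depend on the random choices.

Let $R=\lceil\ln\frac1\delta\rceil$. By rescaling, we may assume that $\epsilon$ is below a small absolute constant, and it suffices to prove error $O(\epsilon)$ with failure probability $O(e^{-R})$. Until Section~\ref{sec:any} we assume $R=O(w)$, which covers $\delta\ge u^{-O(1)}$. Let $k=q^2$ be the least power of $4$ with $k\ge R/\epsilon^2$. We call the $k$ positions \emph{rows}, and identify them with $\Z_q^2$. Set
\[
\rho=\frac{5\sqrt2}{8},\qquad C_0=\prod_{a\ge1}(1+\rho^a),\qquad \gamma=\frac1{2C_0+2},
\]
\[
\lambda=\epsilon^{-1/2},\qquad \eta=\epsilon^{5/4},\qquad \zeta=\epsilon^2e^{-R}.
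\]
Let $L=2^D$ be the least power of two with $L\ge\gamma^{-1}\ln\frac1\epsilon$. We often use the fact that $L^{O(1)}$ and $2^{O(D^2)}$ are $\epsilon^{-o(1)}$. We rely on the following known results.

\begin{description}
\item[Hashing~\cite{dietz}.] There are pairwise and $4$-wise independent hashes between bit strings of length $O(w)$ that use $O(w)$ random bits and take constant time.
\item[Dictionaries~\cite{pt}.] A set of $n$ words can be kept in $O(n)$ words, with deterministic insertion and search in time $O(1+\log n/\log w)$.
\item[Expansion (Margulis, Gabber--Galil; see {\cite[Theorem 8.2]{hlw}}).] The eight \emph{generators} are the maps sending $(x,y)\in\Z_q^2$ to $(x+2y,y)$, $(x+2y+1,y)$, $(x,y+2x)$ and $(x,y+2x+1)$, and their inverses. Averaging over them is an operator of norm at most $\rho$ on functions of mean zero.
\item[Bounded differences~\cite{hoeff}.] Let $Z$ be a function of independent variables, where the $j$'th affects $Z$ by at most $\kappa_j$, and let $\cF_j$ be generated by the first $j$. Then $\Pr[\exists j:\E[Z|\cF_j]\ge\E Z+x]\le\exp(-x^2/(2\sum_j\kappa_j^2))$.
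\item[Freedman's inequality~\cite{freedman}.] Let a martingale have increments bounded by $c$, total change $M$, and sum of conditional variances $V$. Then $\Pr[|M|\ge x\wedge V\le v]\le2\exp(-x^2/(2v+2cx))$.
\end{description}

\section{Pseudo-Random Family of Tours}
\label{sec:tours}

Let $P$ be the least power of two with $P\ge u$. We view each row as a circle of $P$ \emph{points} of measure $1/P$ each, so the set of all points $\Omega=\Z_q^2\times\Z_P$ has measure $k$.

A \emph{tour} is described by a start $y\in\Z_q^2$, a sequence of $a$ generators for each $a=1,\ldots,D$, and the seed of a pairwise independent hash $\sigma:[L]\to\Z_P$. The description has $O(w)$ bits. Let $\Gamma_a$ be the permutation of the rows that applies the $a$'th sequence and then multiplies by the $a$'th odd prime $\pi_a$. For $\ell=\sum_a\ell_a2^{a-1}\in[L]$, with $\ell_a\in\{0,1\}$, \emph{step} $\ell$ of the tour begins at the point
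\[
\omega_\ell=(y_\ell,\sigma(\ell)),\qquad\text{where } y_\ell=\Gamma_1^{\ell_1}\circ\cdots\circ\Gamma_D^{\ell_D}(y).
\]

\begin{lemma}[Tours]
\label{lem:tour}
For a uniformly random description:
\begin{enumerate}
\item[(i)] Each $\omega_\ell$ is uniform in $\Omega$.
\item[(ii)] $\Pr[y_\ell=y_{\ell'}]\le\epsilon^{3/4}$ for $\ell\ne\ell'$.
\item[(iii)] $\Var(\sum_\ell\psi_\ell(\omega_\ell))\le C_0\sum_\ell\E\,\psi_\ell(\omega_\ell)^2$ for any real functions $\psi_\ell$ on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because the $\Gamma_a$ are permutations.

For (ii), fix the $\Gamma_a$. The map $y\mapsto y_\ell$ is the reduction of an integer affine map. Its matrix has entries of size $2^{O(D^2)}$ and determinant $\prod_a\pi_a^{2\ell_a}$, so the integer matrices for $\ell$ and $\ell'$ differ. Hence $y_\ell=y_{\ell'}$ implies a linear congruence modulo $q$ in which some coordinate of $y$ has a coefficient $c$ with $0<|c|\le2^{O(D^2)}$. For each value of the other coordinate there are at most $|c|$ solutions. As $q\ge1/\epsilon$, the probability is at most $|c|/q\le\epsilon^{3/4}$.

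For (iii), write $\psi_\ell(y,s)=\E\psi_\ell+\varphi_\ell(y)+\xi_\ell(y,s)$, where $\varphi_\ell$ and every $\xi_\ell(y,\cdot)$ have mean zero. Since $\sigma$ is pairwise independent and independent of the rows, the terms $\xi_\ell(\omega_\ell)$ are orthogonal to each other and to all $\varphi_{\ell'}(y_{\ell'})$. It remains to show
\[
\E\Big(\sum_{\ell<2^a}\varphi_\ell(y_\ell)\Big)^2\le\prod_{i\le a}(1+\rho^i)\sum_{\ell<2^a}\|\varphi_\ell\|^2
\]
for all functions $\varphi_\ell$ of mean zero, with norms taken under the uniform distribution. This is trivial for $a=0$. For $a>0$, fix $\Gamma_1,\ldots,\Gamma_{a-1}$. The two halves of the sum are $S(y)$ and $S'(\Gamma_ay)$, where $S$ and $S'$ are sums of the same form for $a-1$, and have mean zero. By expansion, $2\E[S(y)S'(\Gamma_ay)]\le2\rho^a\|S\|\|S'\|$. The second moment is thus at most $(1+\rho^a)(\|S\|^2+\|S'\|^2)$. We average over $\Gamma_1,\ldots,\Gamma_{a-1}$ and use induction. \qed
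\end{proof}

Each item $x$ has a tour for every \emph{key} $(x,c)$, $c\in[k]$. We now describe how these are drawn from $O(k)$ random words. Let $d=\lceil R/\log k\rceil$, and let $p$ be a prime between $k^{1000d}$ and $2k^{1000d}$. Then $\log p=O(R+\log k)=O(w)$, $2+\ln p\le k$, and $k^{-3d}\le k^{-1}4^{-R}\le\zeta$. Choose a pairwise independent hash $\iota$ from keys to $[2^{\lfloor\log p\rfloor}]$, and uniform $\alpha,\beta\in\Z_p$. With the convention $0^{-1}=0$, define
\[
h_m(z)=\Big\lfloor\frac mp\cdot\big(\beta(\iota(z)+\alpha)^{-1}\bmod p\big)\Big\rfloor\in[m].
\]
Choose a fully random table $T:[kd]\to\{1,\ldots,k\}$, which fits in $O(k)$ words. The \emph{class} of a key $z$ is $f(z)=T(h_{kd}(z))$. Each class $j$ has its own pairwise independent hash $g_j$ from keys to descriptions, and the tour of $z$ is $g_{f(z)}(z)$. All these choices are independent.

We can evaluate $h_m$ on $k$ keys in time $O(k+\log p)=O(k)$. To invert nonzero $v_1,\ldots,v_k$, compute the products $V_i=v_1\cdots v_i$, invert $V_k$, and work backwards using $v_i^{-1}=V_{i-1}V_i^{-1}$ and $V_{i-1}^{-1}=v_iV_i^{-1}$~\cite{mont}.

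\begin{lemma}[Near Independence]
\label{lem:inv}
Let $m\le k^2$ and $s\le210d$. For distinct keys $z_1,\ldots,z_s$ and any $j_1,\ldots,j_s$, we have $\Pr[\forall i:h_m(z_i)=j_i]\le2m^{-s}$.
\end{lemma}
\begin{proof}
The values $x_i=\iota(z_i)$ are distinct except with probability $s^2/p$. Fix them to be distinct. The event says that each $\beta(x_i+\alpha)^{-1}$ lies in a given interval of at most $p/m+1$ residues. Expand the indicators of these intervals in additive characters. The Fourier coefficients of an interval have absolute sum at most $2+\ln p\le k$.

The frequency vector $0$ contributes at most $(1/m+1/p)^s$. For a frequency vector $c\ne0$, averaging over $\beta$ shows that the expectation of its character is $\Pr_\alpha[\sum_ic_i(x_i+\alpha)^{-1}=0]$. For this sum to vanish, $\alpha$ must be one of the $-x_i$ or a root of $\sum_ic_i\prod_{j\ne i}(x_j+\alpha)$. This polynomial has degree below $s$, and is nonzero at $-x_i$ when $c_i\ne0$. The expectation is therefore at most $2s/p$. In total the probability is at most
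\[
(1/m+1/p)^s+(s^2+2sk^s)/p\le2m^{-s},
\]
since $s\le k$ and $(mk)^s\le k^{630d}$. \qed
\end{proof}

\begin{lemma}[Heavy Bins]
\label{lem:heavy}
Objects of weight at most $\mu$ each and at most $k$ in total are placed in $m$ bins. Suppose any $7r$ distinct objects land in any prescribed bins with probability at most $2m^{-7r}$. Let $\Lambda\ge56\mu$ and $14r\mu\le\eta k$. Then the bins of weight above $\Lambda$ have total weight at most $\eta k$, except with probability $2\big(\frac4\eta(\frac{8k}{m\Lambda})^6\big)^r$.
\end{lemma}
\begin{proof}
Consider sequences of $7r$ distinct objects in which each of the $r$ consecutive $7$-tuples lies in a single bin. Let $Z$ be the sum, over these sequences, of the product of the weights. Then $\E Z\le2(k^7/m^6)^r$.

Suppose the heavy bins have total weight $S>\eta k$. There are at most $S/\Lambda$ of them. We choose the tuples from these bins one at a time. Earlier tuples have used weight at most $7r\mu\le S/2$. Heavy bins with unused weight below $\Lambda/4$ hold at most $S/4$ of the unused weight, so the other heavy bins hold at least $S/4$. We take the first object of the tuple from one of the latter. The choices for each of the next six objects then have weight at least $\Lambda/4-6\mu\ge\Lambda/8$. Hence $Z\ge(\frac{\eta k}4(\frac\Lambda8)^6)^r$, and Markov's inequality applies. \qed
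\end{proof}

An item runs its tours one after the other, and spends one unit of time on each step, going once around the circle. Formally, times are multiples of $1/P$. At time $cL+\ell+i/P$, for $\ell\in[L]$ and $i\in[P]$, item $x$ \emph{visits} the point $(y_\ell,\sigma(\ell)+i)$ given by the tour of $(x,c)$.

\begin{definition}
For a set $W$ of $n$ items let $\Delta=k/2^{\lceil\log n\rceil}$, so $k/2<n\Delta\le k$. The \emph{horizon} of $W$ is $\tau(W)=L\Delta$. The \emph{duration} of a step or tour of an item of $W$ is the time it runs before $\tau(W)$. We say $f$ is \emph{balanced} on $W$ if, after setting aside tours of total duration at most $2\eta kL$, the tours of each class have total duration at most $\lambda L$.
\end{definition}

\begin{lemma}[Balance]
\label{lem:bal}
For any $W$, $f$ is balanced on $W$ except with probability $4\zeta$.
\end{lemma}
\begin{proof}
Let the weight of a tour be its duration divided by $L$. Weights are at most $1$, and sum to $n\Delta\le k$. Apply Lemma~\ref{lem:heavy} to $h_{kd}$, with $\mu=1$, $\Lambda=\epsilon^{-1/4}$ and $r=30d$. Its hypotheses hold by Lemma~\ref{lem:inv} and because $d\le R$ and $\eta k\ge R\epsilon^{-3/4}$. As $d\epsilon^{-1/4}\ge(k/4)^{1/8}/\log k\ge2^{20}k^{1/10}$, the failure probability is at most $2(2^{20}\epsilon^{1/4}/d)^{30d}\le2k^{-3d}\le2\zeta$. Set aside the heavy bins.

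Now regard the other bins as objects placed by $T$. Apply Lemma~\ref{lem:heavy} with $m=k$, $\mu=\epsilon^{-1/4}$, $\Lambda=\lambda$ and $r=3R$. The failure probability is at most $2(2^{20}\epsilon^{7/4})^{3R}\le2\epsilon^{3R}\le2\zeta$. Set aside the heavy classes. \qed
\end{proof}

\section{Fingerprinting Using Pseudo-Random Tours}

For each row $i$ we independently choose a uniform point $(i,\theta_i)$, called its \emph{probe}, and a pairwise independent hash $\phi_i:[u]\cup\{\bot\}\to\{0,1\}$. All streams share all the random choices made so far.

We cut a stream into \emph{batches} of $k$ items, the last possibly shorter. Let $X$ be the set of items in a batch. Its \emph{entry} in row $i$ is the lexicographically least pair $(t,x)$ such that $x\in X$ visits the probe at time $t<\tau(X)$. If there is no such pair, the entry is $(\infty,\bot)$. For each row we keep the least entry $(t_i,x_i)$ over the batches. The fingerprint consists of the $k$ bits $\phi_i(x_i)$. For two fingerprints at Hamming distance $H$, the estimator is $\hat J=1-2H/k$.

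To analyze it, fix a set $W$ and a balanced $f$, so only the $g_j$ are random. Let $\cF_j$ be generated by $g_1,\ldots,g_j$. We call the tours that are not set aside \emph{kept}. This distinction is made only in the analysis. The total duration $\kappa_j$ of the kept tours of class $j$ satisfies
\begin{equation}
\label{eq:kappa}
\kappa_j\le\lambda L,\qquad\sum_j\kappa_j\le kL.
\end{equation}
Suppose each $g_j$ affects a variable $Z$ by at most $\kappa_j$. By bounded differences,
\begin{equation}
\label{eq:crude}
\Pr\big[\exists j:\E[Z|\cF_j]\ge\E Z+\epsilon^{1/4}k\big]\le\exp\Big(-\frac{\epsilon k}{2L^2}\Big)\le\exp\Big(-\frac R{2\epsilon L^2}\Big)\le\epsilon\zeta.
\end{equation}

Consider only the visits of kept tours before time $\tau(W)$. Let $U(t)$ be the measure of the points not visited before time $t$. For $S\subseteq W$, let $F_S$ be the measure of the points whose first visitor is in $S$, where ties go to the smaller item. The next two statements are proved in the appendix.

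\begin{lemma}[Expected Coverage]
\label{lem:mean}
$\E U(r\Delta)\le k(e^{-\gamma r}+\epsilon)$ for $r=0,\ldots,L$, and $|\E F_S-k|S|/n|\le3\epsilon k$.
\end{lemma}

\begin{theorem}[Concentration of First Visitors]
\label{thm:conc}
$|F_S-k|S|/n|=O(\epsilon k)$, except with probability $O(e^{-R})$.
\end{theorem}

Our algorithm will occasionally \emph{drop} a batch, ignoring its entries. The estimator tolerates this.

\begin{theorem}[Hamming Estimator]
\label{thm:est}
Suppose each batch is dropped with probability $O(\zeta)$, by a rule that does not depend on the $\theta_i$ and $\phi_i$. Then for any two streams $|\hat J-J|=O(\epsilon)$, except with probability $O(e^{-R})$.
\end{theorem}
\begin{proof}
Let $A$ and $B$ be the sets of items in the streams, and $W=A\cup B$. Call an item \emph{lost} if its first occurrence in either stream is in a dropped batch. Except with probability $O(e^{-R})$, at most $\epsilon^2n$ items are lost (by Markov's inequality), $f$ is balanced on $W$, and the bound of Theorem~\ref{thm:conc} holds for $A\cap B$ and for $W\setminus(A\cap B)$. Fix such a choice of everything but the $\theta_i$ and $\phi_i$.

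Before time $\tau(W)$, the lost items and the tours set aside visit points of measure at most $(\epsilon^2+2\eta)kL\le\epsilon k$. Remove these from the points counted by $F_{A\cap B}$ and by $F_{W\setminus(A\cap B)}$. We get disjoint sets $\Omega_1$ and $\Omega_2$, of measures $(J\pm O(\epsilon))k$ and $(1-J\pm O(\epsilon))k$.

Suppose the probe of row $i$ is in $\Omega_1\cup\Omega_2$, and let $x$ be its first visitor among all of $W$. Then $x$ is not lost, and every batch $X$ has $\tau(X)\ge\tau(W)$. So each stream containing $x$ ends with $x_i=x$. For a probe in $\Omega_1$ the two bits agree. For a probe in $\Omega_2$ exactly one stream contains $x$, and the bits agree with probability $\frac12$. The expected number of agreements is thus $(\frac{1+J}2\pm O(\epsilon))k$. Agreement in row $i$ now depends only on $\theta_i$ and $\phi_i$, so Hoeffding's inequality bounds the probability of a deviation of $\epsilon k$ by $2e^{-2\epsilon^2k}\le2e^{-2R}$. \qed
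\end{proof}

\section{Linear-Time Method for Computing the Fingerprint}

We now compute the entries of a batch with $n\le k$ distinct items. Here $\Delta$ is an integer, and each item runs exactly $\Delta$ tours before the horizon. Following all their steps would take time $\Theta(kL)$. Almost all of these steps reach rows that were visited earlier, and we skip them in groups.

An \emph{$a$-segment} of a tour consists of the steps $\ell,\ldots,\ell+2^a-1$, where $2^a$ divides $\ell$. Its \emph{root} is $y_\ell$. Its rows are $\Gamma_1^{e_1}\circ\cdots\circ\Gamma_a^{e_a}(y_\ell)$ for $e\in\{0,1\}^a$. Over all descriptions there are at most $\prod_{i\le a}(1+8^i)\le9^{a^2}$ such permutations, which we call \emph{$a$-maps}. Put $r_a=\lceil5/\gamma\rceil a^2$ for $0\le a\le D$, and $r_{D+1}=L>r_D$. An $a$-segment is a \emph{candidate} if it begins before time $r_{a+1}\Delta$.

\medskip
\noindent\emph{batch-update}:
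\begin{enumerate}
\item Remove repetitions from the batch, and compute the descriptions of its $n\Delta$ tours.
\item Set every entry to $(\infty,\bot)$, and declare every row \emph{live}.
\item For $a=0$ to $D$:
\begin{enumerate}
\item Keep as live only the rows whose entry has time at least $r_a\Delta$.
\item Mark the preimages of the live rows under all $a$-maps.
\item Find the candidate $a$-segments whose roots are marked.
\item For each step of these segments, compute when it passes the probe of its row, and lower the entry of that row if needed.
\item Erase the marks.
\end{enumerate}
\end{enumerate}

We claim that when phase $a$ starts, every row visited before time $r_a\Delta$ has its correct entry. This is vacuous for $a=0$. Entries always record real visits, so the claim implies that the live rows of phase $a$ are exactly the other rows. A step that reaches a live row before time $r_{a+1}\Delta$ lies in a candidate with a marked root, so it is processed. This gives the claim for $a+1$. Since $r_{D+1}\Delta$ is the horizon, the procedure is correct. We prove the following bound in Section~\ref{sec:time}.

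\begin{lemma}[Batch Time]
\label{lem:time}
For some constant $C$, batch-update does at most $Ck$ work, except with probability $O(\zeta)$. The work does not depend on the $\theta_i$ and $\phi_i$.
\end{lemma}

\begin{theorem}[Linear-Time Fingerprint]
\label{thm:main}
Let $\log\frac1\delta=O(w)$. There is a fingerprint of $k=O(\epsilon^{-2}\log\frac1\delta)$ bits such that, for any two streams, the Hamming distance $H$ between their fingerprints satisfies
\[
\Pr\big[\,|1-2H/k-J|>\epsilon\,\big]\le\delta.
\]
It is computed in one pass using $O(k)$ words, including all hashes. The worst-case time is $O(1)$ per item, plus $O(k)$ at the start and at the end. Items may repeat, and the length of the stream need not be known.
\end{theorem}
\begin{proof}
We draw the random choices in time $O(k)$. We run batch-update on each batch, and drop the batch if the work exceeds $Ck$. Otherwise we merge its entries into the stored ones. This takes time $O(k)$, which we spread over the arrival of the next batch. The accuracy follows from Lemma~\ref{lem:time} and Theorem~\ref{thm:est}, after rescaling $\epsilon$ and $\delta$. \qed
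\end{proof}

\subsection{Computing the Entries of a Batch}
\label{sec:time}

We prove Lemma~\ref{lem:time}. Each step processed in 3(d) is charged the same amount, whether or not it lowers an entry. A step passes the probe of its row during its own unit of time, and the thresholds $r_a\Delta$ are integers. So the live rows, and hence the work, do not depend on the probes. The $\phi_i$ are not used at all.

\paragraph{Removing Repetitions.}
We radix sort the batch by $h_{k^2}(x,0)$, and use a dictionary within each group of equal values. By Lemma~\ref{lem:inv}, some group has $5d$ distinct items with probability at most $k^2\cdot k^{5d}\cdot2k^{-10d}\le2\zeta$. Otherwise, as $d=O(w)$, each dictionary operation takes constant time. Step 1 then takes time $O(k)$.

\paragraph{Finding the Segments.}
We tabulate in advance the $O(8^D)$ possible affine maps $\Gamma_a$ and their inverses, so each is applied in constant time. Marking then costs $O(9^{a^2})$ per live row. The number of candidates is $N_a=n\lceil r_{a+1}\Delta/2^a\rceil=O(k)$. We find the marked ones in one of two ways.

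If $r_{a+1}\Delta\le2^a$, the candidates are the first segments of the items, and their roots do not depend on $a$. We group the items by this root once per batch, and read the groups of the marked rows.

Otherwise $N_a\le2kr_{a+1}/2^a$, and we list all the roots. Each costs $O(1)$, because $y_\ell=\Gamma_i(y_{\ell-2^{i-1}})$ when $\ell_i$ is the lowest nonzero bit of $\ell$. Since $\sum_{a\le D}r_{a+1}/2^a=O(1)$, listing costs $O(k)$ over all phases.

\paragraph{Counting the Marked Segments.}
By Lemma~\ref{lem:bal} we may fix an $f$ that is balanced on the batch. Phase $a$ has at most $U(r_a\Delta)$ live rows. By Lemma~\ref{lem:mean} and~\eqref{eq:crude}, except with probability $\epsilon\zeta$ this is at most $k(e^{-5a^2}+2\epsilon^{1/4})$. The number of marked rows is then at most
\[
B_a=9^{a^2}k(e^{-5a^2}+2\epsilon^{1/4}).
\]

Let $M(y)$ count the candidates in kept tours with root $y$, and put $Q_a=\sum_y(M(y)-4^a)_+$. Then $Q_a\le4^{-a}\sum_yM(y)(M(y)-1)$. Roots in different tours are independent and uniform, and Lemma~\ref{lem:tour}(ii) covers roots in the same tour. Hence
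\[
\E Q_a\le4^{-a}\big(N_a^2/k+N_aL\epsilon^{3/4}\big)=O(4^{-a}k).
\]
Class $j$ has at most $\kappa_j$ kept candidates, so~\eqref{eq:crude} gives $Q_a\le O(4^{-a}k)+\epsilon^{1/4}k$, except with probability $\epsilon\zeta$.

Including the tours set aside, at most $4^aB_a+Q_a+2\eta kL$ candidates have marked roots. Each costs $O(2^a)$. The remaining work of all phases is therefore of order
\[
\sum_{a\le D}2^a(4^aB_a+Q_a+2\eta kL)\le k\sum_{a\ge0}\big((72/e^5)^{a^2}+O(2^{-a})\big)+2^{O(D^2)}\epsilon^{1/4}k=O(k).
\]
The failure probabilities sum to at most $6\zeta+2(D+1)\epsilon\zeta=O(\zeta)$. \qed

\subsection{Reaching Any Confidence}
\label{sec:any}

The assumption $R=O(w)$ was used only to compute the classes and to remove repetitions. Given a fully random hash, we can make each tour a class of its own. Then~\eqref{eq:kappa} holds with nothing set aside, and a hash table removes repetitions in expected linear time. In that model, which is the main model of~\cite{fss}, our proofs give the Hamming estimator in expected time $O(b+k)$ for all $\epsilon$ and $\delta$. With explicit hashes we have the following two results.

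\begin{theorem}[Median of Fingerprints]
\label{thm:median}
For all $\epsilon$ and $\delta$, a fingerprint of $k=O(\epsilon^{-2}\log\frac1\delta)$ bits, with accuracy $\epsilon$ and failure probability $\delta$, can be computed in one pass using $O(k)$ words and worst-case time $O(b\lceil\frac1w\log\frac1\delta\rceil+k)$.
\end{theorem}
\begin{proof}
We may assume $R>w\ge4$. Take $r=\lceil6R/w\rceil$ independent copies of Theorem~\ref{thm:main}, each with failure probability $2^{-w}$, and use the median estimate. It fails with probability at most $2^r2^{-wr/2}\le e^{-R}$. \qed
\end{proof}

\begin{theorem}[Linear Time for All Parameters]
\label{thm:all}
For all $\epsilon$ and $\delta$, and streams of distinct items, a fingerprint of $k=O(\epsilon^{-2}\log\frac1\delta)$ bits, with accuracy $\epsilon$ and failure probability $\delta$, can be computed in one pass using $O(k)$ words and expected time $O(b+k)$.
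\end{theorem}

Here we split the items with a cheap hash and check on each batch that the split is even. The rare batches that fail the check are given to Theorem~\ref{thm:median}. A bad hash then costs time, but not accuracy. The details are in the appendix.

\section{Conclusions}

We have shown that similarity fingerprints can be computed in constant time per item and per output bit, with hashes that fit in $O(k)$ words. For polynomially small $\delta$ the bound holds in the worst case, and fingerprints are compared by Hamming distance alone. Some questions remain. Can the guarantees of Theorem~\ref{thm:main} be achieved with explicit hashes for all $\delta$? Can the exact unbiasedness and relative error bounds of~\cite{fss} be obtained in linear time? Can the working memory be reduced to $O(k+\log u)$ bits at the same speed?

\section{Appendix: Proofs}

We first prove Lemma~\ref{lem:mean} (Expected Coverage).

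\begin{proof}
Fix a point $\omega$. For a tour $z$, let $X_z$ be the time of its first visit to $\omega$, or $\infty$ if there is none before $\tau=\tau(W)$. We compare our experiment with an \emph{ideal} one, in which all descriptions are independent and no tour is set aside.

Consider the kept tours of class $j$, and put $\mu=\sum_z\Pr[X_z<\infty]\le\kappa_j/k\le1$. In both experiments these $X_z$ are pairwise independent, with the same marginals. So in both, they are all infinite with probability at least $1-\mu$. Also in both, for finite $t$, the outcome in which $X_z=t$ and the others are infinite has probability at least $(1-\mu)\Pr[X_z=t]$. These lower bounds sum to $1-\mu^2$, so the two joint laws are within total variation distance $\mu^2$.

Classes are independent, and the tours set aside visit $\omega$ before $\tau$ with probability at most $2\eta L$. We can therefore couple the experiments to have the same first visits to $\omega$, except with probability $\sum_j\kappa_j^2/k^2+2\eta L\le\lambda L^2/k+2\eta L\le\epsilon$.

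Now consider the ideal experiment. Let $Y_z$ count the visits of tour $z$ to $\omega$ before time $r\Delta$. Then $\E Y_z\le L/k\le1$ and $\sum_z\E Y_z=nr\Delta/k\ge r/2$. Lemma~\ref{lem:tour}(iii), applied to indicators, gives $\Var Y_z\le C_0\E Y_z$. Thus
\[
\Pr[Y_z>0]\ge(\E Y_z)^2/\E Y_z^2\ge\E Y_z/(C_0+1).
\]
So $\omega$ has no visit before $r\Delta$ with probability at most $e^{-\gamma r}$. Summing over $\omega$ gives the first claim.

In particular, $\omega$ has no visit before $\tau$ with probability at most $e^{-\gamma L}\le\epsilon$. Two items visit it at the same time before $\tau$ with probability at most $n^2\cdot\tau P/(kP)^2\le L/k\le\epsilon$. Conditioned on neither event occurring, the first visitor is uniform in $W$, since the items are exchangeable. Adding the coupling error and summing over $\omega$ gives the second claim. \qed
\end{proof}

Next we prove Theorem~\ref{thm:conc} (Concentration of First Visitors).

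\begin{proof}
Write $F=F_S$. We apply Freedman's inequality to the martingale $\E[F|\cF_j]$. The main task is to show that its conditional variances sum to $O(k)$, although the tours run for total time $\Theta(kL)$.

Fix $j$, and condition on $\cF_{j-1}$. Let $F^-$ and $U^-$ be $F$ and $U$ with class $j$ removed. They do not depend on $g_j$. So the $j$'th increment is $Z-\E[Z|\cF_{j-1}]$, where $Z=\E[F-F^-|\cF_j]$. As $|Z|\le\kappa_j$, the increment is bounded by $2\lambda L$.

Let $v$ range over the steps of the kept tours of class $j$, cut off at the horizon, and let $\omega_v$ be the point where $v$ begins. Let $G_v(\omega)$ be the change in $F^-$ when $v$ alone is put back, beginning at $\omega$. Set $\psi_v(\omega)=\E[G_v(\omega)|\cF_{j-1}]$. Let $O_j$ be the integral over $\Omega$ of $(N-1)_+$, where $N$ counts the steps $v$ that visit a point. At each point, putting back the whole class has the same effect as putting back its earliest visit there. Therefore
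\[
\Big|Z-\sum_v\psi_v(\omega_v)\Big|\le O_j.
\]
The tours of the class are pairwise independent, so Lemma~\ref{lem:tour}(iii) gives
\begin{equation}
\label{eq:var}
\Var(Z|\cF_{j-1})\le2C_0\sum_v\E_\omega\psi_v(\omega)^2+2\E O_j^2,
\end{equation}
where $\omega$ is uniform in $\Omega$.

We bound the last term first. Two steps of durations $s$ and $s'$ begin at independent uniform places on their circles. The expected measure visited by both is thus $ss'$ times the probability that they share a row. This probability is at most $\epsilon^{3/4}$ within a tour, and is $1/k$ for different tours. So $\E O_j\le\kappa_j(L\epsilon^{3/4}+\kappa_j/k)\le2L\epsilon^{3/4}\kappa_j$. Since $O_j\le\kappa_j$, \eqref{eq:kappa} gives
\[
\sum_j\E O_j^2\le2\epsilon^{1/4}L^3k\le k.
\]

For the other term, let $\mathcal G$ be the event that $\E[U(r\Delta)|\cF_j]\le k(e^{-\gamma r}+2\epsilon^{1/4})$ for all $j$ and all $r\in[L]$. By Lemma~\ref{lem:mean} and~\eqref{eq:crude}, it fails with probability at most $L\epsilon\zeta\le\zeta$.

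A visit of $v$ at time $t$ can change $F^-$ only if its point is counted by $U^-(t)$. For uniform $\omega$ this has probability $U^-(t)/k$. Also $|\psi_v|\le1$, and $U^-(t)\le U(t)+\kappa_j\le U(\lfloor t/\Delta\rfloor\Delta)+\epsilon^{1/4}k$. Let $I_v$ be the time interval of $v$. On $\mathcal G$ we get
\[
\E_\omega\psi_v(\omega)^2\le\E_\omega|\psi_v(\omega)|\le\int_{I_v}\big(e^{-\gamma\lfloor t/\Delta\rfloor}+3\epsilon^{1/4}\big)\,dt.
\]
At any time at most $n$ steps are running, over all classes. Summing~\eqref{eq:var} over $j$ shows that on $\mathcal G$
\[
V\le2C_0n\Delta\sum_{r<L}\big(e^{-\gamma r}+3\epsilon^{1/4}\big)+2k\le C_1k
\]
for an absolute constant $C_1$. Take $x=C_2\epsilon k$ in Freedman's inequality. As $2\lambda L\epsilon\le1$,
\[
\Pr[|F-\E F|\ge C_2\epsilon k]\le\zeta+2\exp\Big(-\frac{C_2^2\epsilon^2k}{2C_1+2C_2}\Big)\le3e^{-R}
\]
for a large constant $C_2$. Lemma~\ref{lem:mean} completes the proof. \qed
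\end{proof}

Finally we prove Theorem~\ref{thm:all} (Linear Time for All Parameters). Apart from $\epsilon,\delta,R,k,w$ and $b$, the notation in this proof is local.

\begin{proof}
By Theorem~\ref{thm:main} we may assume $R>w$, so a fingerprint has room for a constant number of exact set sizes. Let $s\ge1/\epsilon$ and $m\ge Rs$ be the least such powers of two, and let $K=ms=\Theta(k)$.

\emph{Padding.} We store $|A|$, and replace $A$ by $A'=A\times[c_A]$, where $c_A=\lceil K/|A|\rceil$. Buffering the first $K$ items lets us do this in one pass, and $K\le|A'|\le\max(|A|,2K)$. For two sets put $c=\min(c_A,c_B)$ and $n=\max(|A'|,|B'|)$. Then $|A'\cap B'|=c|A\cap B|$ and $n\le2c\max(|A|,|B|)$. So it suffices to estimate $|A'\cap B'|$ within $O(\epsilon n)$.

\emph{Checking the split.} A shared $4$-wise independent hash $f$ assigns the items to $m$ classes. Cut $A'$ into batches of $K$ items, the last possibly shorter. There are at most $2n/K$ of them. We \emph{accept} a batch if discarding at most $m$ of its items leaves at most $2s$ in each class. In that case we discard those items and put the others in $A_0$. Otherwise the whole batch goes to $A_1$. For \emph{every} $f$, at most $2\epsilon n$ items are discarded, and each class has at most $4n/m$ items of $A_0$.

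Let a batch have class loads $l_j$ with average $\bar l\le s$, and put $\chi=\sum_j(l_j-\bar l)^2$. Since $(l_j-2s)_+\le(l_j-\bar l)^2/(4s)$, rejection implies $\chi>4K$. Now $\chi$ is a constant plus twice the number of colliding pairs, and $4$-wise independence gives $\E\chi\le K$ and $\Var\chi\le2K^2/m$. By Chebyshev's inequality, rejection has probability at most $1/m\le1/R$.

We store $|A_1|$ and the fingerprint of $A_1$ from Theorem~\ref{thm:median}, with randomness independent of $f$. This costs $O(R)$ per item of $A_1$, and thus expected time $O(b+k)$. From here on, fix an arbitrary $f$. If $J_1$ is the similarity of $A_1$ and $B_1$, then $|A_1\cap B_1|=\frac{J_1}{1+J_1}(|A_1|+|B_1|)$. So we know $|A_1\cap B_1|$ within $O(\epsilon n)$, except with probability $\delta$. The stored sizes reveal when either set is empty.

\emph{The fast sketch.} Each class has an independent CountSketch~\cite{ccf} with $s$ counters. An item adds a sign to one counter, and both are chosen by $4$-wise independent hashes of its class. We sketch $A_0$ and $A_1$ separately with these shared hashes, in constant time per item. At the end, let $g$ be the power of two with $|A'|/(4K)<g^2\le|A'|/K$. We round each counter without bias to an adjacent multiple of $g$, using fresh coins for each stream. Such rounding was used for inner products in~\cite{ak}.

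For one of the two sketches, let $gz_j$ be the rounded vector of class $j$. A prefix code writes the integer vector $z_j$ in $O(s\log(2+\|z_j\|^2/s))$ bits, by concavity. The $z_j$ are independent, and $\sum_j\E\|z_j\|^2\le|A'|/g^2+K\le5K$. By the AM--GM inequality, $\E\prod_j(2+\|z_j\|^2/s)\le7^m$. By Markov's inequality, all the $z_j$ fit in $O(ms)=O(k)$ bits, except with probability $e^{-m}\le e^{-R}$. If they do not fit, we stop and output an arbitrary fingerprint.

\emph{The estimator.} It remains to estimate $|X\cap Y|$ when $(X,Y)$ is $(A_0,B_0)$, $(A_0,B_1)$ or $(A_1,B_0)$. Let class $j$ have $x_j$ items of $X$, $y_j$ items of $Y$ and $I_j$ items of $X\cap Y$. Each of the sequences $(x_j)$ and $(y_j)$ sums to at most $n$, and one of them is bounded by $4n/m$. In particular $I_j\le4n/m$.

Let $Z_j$ be the inner product of the two rounded vectors of class $j$. Before rounding, it has mean $I_j$ and variance at most $(x_jy_j+I_j^2)/s\le2x_jy_j/s$. Given the counters, the rounding errors are independent, with mean zero and variance at most $n/K$. Hence $\E Z_j=I_j$, and
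\[
\sum_j\Var Z_j\le\sum_j\Big(\frac{2x_jy_j}s+\frac{(x_j+y_j)n}K+\frac{sn^2}{K^2}\Big)\le\frac{11n^2}K.
\]
We clip each $Z_j$ to $[-T,T]$, where $T=8n/m$, and output the sum. Clipping changes $Z_j$ by at most $(|Z_j-I_j|-T/2)_+\le(Z_j-I_j)^2/(2T)$. The total bias is thus at most $11n^2/(2TK)\le\epsilon n$. The clipped variables are independent, and clipping does not increase their variances. Since $n^2/K$ and $T\epsilon n$ are both $O(\epsilon^2n^2/R)$, Freedman's inequality gives error $O(\epsilon n)$, except with probability $2e^{-R}$.

Adding the four estimates, and accounting for the discarded items, gives $|A'\cap B'|$ within $O(\epsilon n)$, except with probability $O(e^{-R})$. \qed
\end{proof}

\end{document}
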